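\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathsf e}
\newcommand{\Con}{\operatorname{Con}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Sharp representation of clone algebras]{Sharp representation of clone algebras\\ {\small with a solution of the Birkhoff--Maltsev problem for finite modular and semidistributive lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucciarelli and Salibra proved that every clone algebra is isomorphic to an algebra of infinitary operations on some value domain, and that the lattices of equational theories are the congruence lattices of finite dimensional clone algebras. We strengthen both results.

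A clone algebra of infinite cardinality $\kappa$ has a value domain of size at most $\kappa^{\aleph_0}$, and a pure one has a value domain of size $\max(\kappa,\aleph_1)$. Both bounds are optimal for every $\kappa$.

The lattices of equational theories are exactly the congruence lattices of Cartesian monoids, which form a finitely based variety of finite type. We also give a purely lattice-theoretic characterisation, decidable in polynomial time, for the finite lattices that are modular or have meet-prime coatoms. In particular, every finite sublattice of a free lattice is a lattice of equational theories. A lattice with $36$ elements shows that the criterion does not extend to all finite lattices.
\end{abstract}

\maketitle

\section{Introduction}

A clone is a set of finitary operations that contains the projections and is closed under composition. Bucciarelli and Salibra \cite{BS} axiomatised clones by a one-sorted variety, the \emph{clone algebras}, in which projections become constants $\e_i$ and composition becomes a family of operations $q_n$. Their main theorem represents every clone algebra by functions $A^\omega\to A$. The \emph{value domain} $A$ is obtained through ultrapowers and subdirect products, and the proof does not determine how large it has to be.

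Other representation theorems use the algebra itself as value domain, but in a different setting. Salibra \cite{Sal} allows functions defined only on part of $A^\omega$, while Neumann \cite{Neu} and Bucciarelli, Curien, De Faveri and Salibra \cite{BCDS} assume an infinitary composition. Our first result, Theorem~\ref{thm:rep}, gives the optimal bounds in the original setting. It shows in particular that a countable clone algebra may have no countable value domain.

The principal application in \cite{BS} concerns the problem of Birkhoff and Maltsev: which lattices are lattices of equational theories? The answer proposed there is that they are the congruence lattices of the finite dimensional clone algebras. These algebras do not form a variety. In Theorem~\ref{thm:cart} we replace them by a variety defined by finitely many identities in finitely many operations.

Such a description still asks for an algebra to be found, whereas one would like a condition that can be read off the lattice. Say that two meet-irreducible elements of a finite lattice are equivalent if identifying each with its upper cover generates the same lattice congruence. We call the lattice \emph{anchored} if each equivalence class lies below a single coatom. Theorem~\ref{thm:finite} states that \emph{a finite lattice with meet-prime coatoms is a lattice of equational theories if and only if it is anchored}. This solves the problem for all finite modular lattices and all finite join-semidistributive lattices. The main work is the construction of a theory with a prescribed lattice of extensions.

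It is natural to conjecture that the same criterion holds for every finite lattice. We disprove this by means of a further obstruction: every nontrivial lattice of equational theories has a meet-prime element. We do not obtain a characterisation for arbitrary finite lattices.

\subsection{Plan of the work}
Section~\ref{sec:prelim} fixes the notation and reviews earlier work. Section~\ref{sec:rep} proves the sharp representation theorem, and Section~\ref{sec:cart} treats Cartesian monoids. The two necessary conditions are established in Section~\ref{sec:obs}. Section~\ref{sec:constr} contains the construction, which is applied to finite lattices in Section~\ref{sec:finite}. The conclusions list what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\omega=\{1,2,\dots\}$. For $s\in A^\omega$, the sequence $s[a_1,\dots,a_n]$ is $s$ with its first $n$ entries replaced by $a_1,\dots,a_n$.

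\subsection{Clone algebras}
A \emph{clone $\tau$-algebra} $\mathbf C$ is a $\tau$-algebra $\mathbf C_\tau$ with constants $\e_i$ $(i\ge1)$ and $(n+1)$-ary operations $q_n$ $(n\geq0)$ satisfying:
\begin{itemize}
\item[(C1)] $q_n(\e_i,x_1,\dots,x_n)=x_i$ for $i\le n$;
\item[(C2)] $q_n(\e_j,x_1,\dots,x_n)=\e_j$ for $j>n$;
\item[(C3)] $q_n(x,\e_1,\dots,\e_n)=x$;
\item[(C4)] $q_k(x,\mathbf y)=q_n(x,\mathbf y,\e_{k+1},\dots,\e_n)$ for $n>k$;
\item[(C5)] $q_n(q_n(x,\mathbf y),\mathbf z)=q_n(x,q_n(y_1,\mathbf z),\dots,q_n(y_n,\mathbf z))$;
\item[(C6)] $q_n(\sigma(x_1,\dots,x_k),\mathbf y)=\sigma(q_n(x_1,\mathbf y),\dots,q_n(x_k,\mathbf y))$ for $\sigma\in\tau$.
\end{itemize}
It is \emph{pure} if $\tau$ is empty. By (C1), the $\e_i$ are distinct unless $\mathbf C$ is trivial.

For a $\tau$-algebra $\mathbf A$, all functions $A^\omega\to A$ form a clone $\tau$-algebra $\mathbf O_{\mathbf A}$. The operations of $\tau$ act pointwise, and
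\[\e_i(s)=s_i,\qquad q_n(\varphi,\psi_1,\dots,\psi_n)(s)=\varphi(s[\psi_1(s),\dots,\psi_n(s)]).\]
We call $\mathbf A$ a \emph{value domain} for $\mathbf C$ if $\mathbf C$ embeds into $\mathbf O_{\mathbf A}$.

\subsection{Finite lattices}
An element $\pi\ne0$ is \emph{join-prime} if $\pi\le x\vee y$ implies $\pi\le x$ or $\pi\le y$. \emph{Meet-prime} elements are defined dually. If $m$ is meet-irreducible in a finite lattice $L$, then $m^*$ is its upper cover and $\Theta_m$ is the congruence of $L$ generated by $(m,m^*)$.

We use the following standard facts; see \cite{FJN,Gra}. The lattice $\Con L$ is distributive, and each $\Theta_m$ is join-irreducible in it. If $L$ is modular, then $\Con L$ is Boolean. If $L$ is \emph{bounded} in McKenzie's sense, that is, a bounded homomorphic image of a free lattice, then $L$ is semidistributive and $m\mapsto\Theta_m$ is injective. Finite sublattices of free lattices are bounded.

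\subsection{Lattices of equational theories}
A \emph{lattice of equational theories} is a lattice isomorphic to the lattice $L(\mathcal V)$ of all equational theories extending the theory of a variety $\mathcal V$. By \cite{BS}, $L(\mathcal V)\cong\Con\mathbf C$, where $\mathbf C$ is the countably generated free algebra of $\mathcal V$ with $q_n$ interpreted as substitution.

Lampe \cite{L86} proved that these lattices satisfy the Zipper condition, using McKenzie's observation that there is a binary operation with a left unit and a left zero. Stronger necessary conditions are due to Ern\'e \cite{Ern} and Lampe \cite{L91}. Newrly \cite{New} and Nurakunov \cite{Nur} described these lattices through monoids with additional unary operations.

In the positive direction, Je\v zek, Pudl\'ak and T\r uma \cite{JPT} represented a class of lattices that contains the infinitely distributive algebraic lattices with compact top and is closed under parallel joins. Pigozzi and Tardos \cite{PT} represented the algebraic lattices with a completely join-irreducible top.

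\section{The sharp representation theorem}\label{sec:rep}

In this section we bound the value domain and show that the bounds cannot be lowered. The use of chosen representatives in part (i) is borrowed from the appendix of \cite{BS}.

\begin{theorem}\label{thm:rep}
Let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[(i)] If $\mathbf C$ is a clone $\tau$-algebra of cardinality $\kappa$, then the reduced power of $\mathbf C_\tau$ modulo the cofinite filter on $\omega$ is a value domain for $\mathbf C$. It has at most $\kappa^{\aleph_0}$ elements.
\item[(ii)] If $\mathbf C$ is also pure, then every set with at least $\max(\kappa,\aleph_1)$ elements is a value domain for $\mathbf C$.
\item[(iii)] Some clone algebra of cardinality $\kappa$, whose type has two unary symbols, has no value domain smaller than $\kappa^{\aleph_0}$. Some pure clone algebra of cardinality $\kappa$ has no value domain smaller than $\max(\kappa,\aleph_1)$.
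\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\mathbf A$ be the reduced power. Choose a representative $(a(n))_{n\in\omega}$ of each $a\in A$, taking a constant one whenever possible. For $s\in A^\omega$ write $\mathbf s(n)=s_1(n),\dots,s_n(n)$. For $c\in C$, let $\varphi_c(s)$ be the class of $(q_n(c,\mathbf s(n)))_{n\in\omega}$.

By (C1) and (C6), the map $c\mapsto\varphi_c$ preserves the $\e_i$ and the operations of $\tau$. Let $s'=s[\varphi_{b_1}(s),\dots,\varphi_{b_k}(s)]$. For all large $n$ we have $s'_i(n)=q_n(b_i,\mathbf s(n))$ for $i\le k$, while $s'_i(n)=s_i(n)$ for $i>k$. By (C4), (C5) and (C1),
\[q_n(q_k(c,\mathbf b),\mathbf s(n))=q_n(c,\mathbf s'(n))\quad\text{for all large }n.\]
Thus $q_k$ is preserved. Finally, let $\varepsilon_i$ be the class of the constant sequence $\e_i$, and $\varepsilon=(\varepsilon_i)_{i\in\omega}$. By (C3), $\varphi_c(\varepsilon)$ is the class of the constant sequence $c$. Hence the map is injective.

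(ii) Let $|X|=\lambda\geq\max(\kappa,\aleph_1)$, and keep the notation of (i). Letting the $\varphi_c$ act coordinatewise on a power of $A$, we may assume $|A|\ge\lambda$.

Partition $X^\omega$ into classes of sequences that differ in finitely many entries. For each class $K$ choose $r\in K$ and an injection $g:\{r_1,r_2,\dots\}\to A$. For one class, choose $r$ injective and $g(r_i)=\varepsilon_i$. There is a set $B\subseteq A$ of size $\lambda$ that contains the range of $g$ and is closed under the finitary operations
\[(a_1,\dots,a_n)\mapsto\varphi_c((gr)[a_1,\dots,a_n])\qquad(c\in C,\ n\ge0).\]
Since $\lambda$ is uncountable, $g$ extends to a bijection $X\to B$. Put $\psi_c(s)=g^{-1}(\varphi_c(gs))$ for $s\in K$. The operations $q_n$ alter only finitely many entries of a sequence, so $c\mapsto\psi_c$ is a homomorphism into $\mathbf O_X$. The distinguished class makes it injective.

(iii) Define $\delta\in\mathbf O_{\mathbf A}$ by $\delta(s)=s_3$ if $s_1=s_2$, and $\delta(s)=s_4$ otherwise. Let $\mathbf C\le\mathbf O_{\mathbf A}$ contain $\delta$ and $\kappa$ constant functions, and let $f$ embed $\mathbf C$ into $\mathbf O_{\mathbf B}$. If $\varphi,\psi\in C$ differ at every point, then
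\[q_4(\delta,\varphi,\varphi,\e_1,\e_2)=\e_1,\qquad q_4(\delta,\varphi,\psi,\e_1,\e_2)=\e_2.\]
Therefore $f\varphi$ and $f\psi$ differ at every $s\in B^\omega$ with $s_1\ne s_2$. Applied to the constant functions, this gives $|B|\ge\kappa$. We generate $\mathbf C$ by the functions above and one more, so that $|C|=\kappa$.

In the pure case take $|A|=\max(\kappa,\aleph_1)$ and add a function $\nu$ with $\nu(s)\notin\{s_1,s_2,\dots\}$ for all $s$. Then $\nu$ differs everywhere from each $\e_i$. Hence no sequence with $s_1\ne s_2$ enumerates $B$, and $B$ is uncountable.

In the other case take $|A|=\kappa^{\aleph_0}$ and add a bijection $\nu:A^\omega\to A$. Give $A$ the operations $\mathrm{hd}(\nu(s))=s_1$ and $\mathrm{tl}(\nu(s))=\nu(s_2,s_3,\dots)$. Then $\mathrm{hd}(\mathrm{tl}^{i-1}\nu)=\e_i$ for all $i$, so $f\nu:B^\omega\to B$ is injective. Thus $|B|\ge|B|^{\aleph_0}\ge\kappa^{\aleph_0}$.
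\end{proof}

\section{Cartesian monoids}\label{sec:cart}

In this section we remove finite dimensionality from the characterisation in \cite{BS}, by changing the variety. A \emph{Cartesian monoid} (Scott; see \cite{Sta}) is a monoid with constants $\ell,r$ and a binary operation $\langle\,,\rangle$ such that
\[\ell\langle x,y\rangle=x,\quad r\langle x,y\rangle=y,\quad\langle x,y\rangle z=\langle xz,yz\rangle,\quad\langle\ell,r\rangle=1.\]

\begin{theorem}\label{thm:cart}
The lattices of equational theories are, up to isomorphism, exactly the congruence lattices of Cartesian monoids.
\end{theorem}

The theorem follows from the next two lemmas. Call a variety \emph{paired} if it has terms $\ell,r,p$ satisfying the J\'onsson--Tarski identities \cite{JT}:
\[\ell p(x,y)=x,\qquad rp(x,y)=y,\qquad p(\ell x,rx)=x.\]

\begin{lemma}
The one-generated free algebra of a paired variety $\mathcal W$, with composition and $p$, is a Cartesian monoid $\mathbf M$, and $\Con\mathbf M\cong L(\mathcal W)$. Every Cartesian monoid arises in this way.
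\end{lemma}

\begin{proof}
The axioms are immediate. A term $t(x_1,\dots,x_k)$ is recovered from the unary term $t(\ell x,\ell rx,\dots,\ell r^{k-1}x)$ by substituting a nested pair for $x$. This has two consequences. A theory in $L(\mathcal W)$ is determined by its identities in one variable, and the congruences of $\mathbf M$ are the fully invariant congruences of the one-generated free algebra. Each such congruence is the set of one-variable identities of the corresponding quotient. Hence $\Con\mathbf M\cong L(\mathcal W)$.

Given a Cartesian monoid $\mathbf M$, take the variety generated by $M$ with $\langle\,,\rangle$ and all left multiplications. It is paired, and its unary term operations are exactly the left multiplications.
\end{proof}

\begin{lemma}
For every variety $\mathcal V$ there is a paired variety $\mathcal W$ with $L(\mathcal W)\cong L(\mathcal V)$.
\end{lemma}

\begin{proof}
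Let $\mathcal V$ have type $\tau$. Let $\mathcal W$ consist of the members of $\mathcal V$ equipped with J\'onsson--Tarski operations for which $\ell,r$ are $\tau$-endomorphisms. For $\mathbf A\in\mathcal V$, the power $\mathbf A^\omega$ becomes a member of $\mathcal W$ by taking odd and even subsequences, and it has the same $\tau$-identities as $\mathbf A$. So it suffices to show that every identity $s=t$ is equivalent in $\mathcal W$ to a set of $\tau$-identities.

For any $N$, the identity $s=t$ is equivalent to the set of identities $ws=wt$, where $w$ ranges over the words of length $N$ in $\ell,r$. By induction on terms, for large $N$ each of these can be rewritten as
\[s'(u_1y_1,\dots,u_ky_k)=t'(u_1y_1,\dots,u_ky_k).\]
Here $s',t'$ are $\tau$-terms, and the $(u_j,y_j)$ are distinct pairs consisting of a word and a variable. This identity follows from $s'=t'$.

For the converse, apply the endomorphism $z=r\ell^D$, where $D\geq|u_j|$ for all $j$. This replaces each $u_j$ by $zu_j$. No $zu_i$ is a proper suffix of a $zu_j$, since such a suffix would begin with $\ell$. Using $p$, we can therefore give the expressions $zu_jy_j$ arbitrary values. Thus $s'=t'$ follows.
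\end{proof}

\section{Two obstructions}\label{sec:obs}

In this section we prove two necessary conditions. Both hold for the congruence lattices of all clone algebras, finite dimensional or not.

\begin{definition}
A finite lattice is \emph{anchored} if, for every meet-irreducible $m$, the join of all meet-irreducible $m'$ with $\Theta_{m'}=\Theta_m$ is different from $1$.
\end{definition}

The following argument is a variation on that of Lampe \cite{L86,L91}. Our contribution is its converse in Section~\ref{sec:finite}.

\begin{proposition}\label{prop:anch}
Let $\mathbf A$ have a binary polynomial $b$ and elements $0,1$ with $b(1,x)=x$ and $b(0,x)=0$. Then every finite sublattice $L$ of $\Con\mathbf A$ containing $\Delta$ and $\nabla$ is anchored.
\end{proposition}

\begin{proof}
For $z\in A$ and $\gamma\in L$, let $\hat z\gamma$ be the least member of $L$ containing all pairs $(b(z,x),b(z,y))$ with $(x,y)\in\gamma$. The map $\hat z$ preserves joins and $\hat z\gamma\le\gamma$, so $v=\hat z^{\,|L|}$ is idempotent. We have $v(\alpha\wedge\gamma)\le v\alpha\wedge\gamma\le\alpha\wedge\gamma$, whence $v(\alpha\wedge\gamma)=v(v\alpha\wedge\gamma)$. Thus $\ker v$ is a lattice congruence.

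Let $m$ be meet-irreducible. If $\hat zm^*\le m$, then $vm^*=vm$. Otherwise $m^*=\hat zm^*\vee m$, and iteration gives $m^*=vm^*\vee m$, so $vm^*\ne vm$. Hence the set
\[K=\{z:\hat zm^*\le m\}=\{z:\Theta_m\subseteq\ker\hat z^{\,|L|}\}\]
depends only on $\Theta_m$. By the first description, $K$ is a union of $m$-classes. It is therefore a union of $m'$-classes whenever $\Theta_{m'}=\Theta_m$, and so a union of classes of the join of these $m'$. As $0\in K$ and $1\notin K$, this join is not $\nabla$.
\end{proof}

The second argument is modelled on the construction of prime ideals from maximal multiplicative sets.

\begin{proposition}\label{prop:prime}
The congruence lattice of a nontrivial clone algebra has a meet-prime element. Hence so does every nontrivial lattice of equational theories.
\end{proposition}

\begin{proof}
The operation $xy=q_1(x,y)$ is associative with unit $\e_1$. Its set $Z$ of left zeros is an ideal, which contains $\e_2$ but not $\e_1$. Let $P$ be a maximal submonoid disjoint from $Z$. Let $\mathcal F$ be the set of congruences that relate some element of $P$ to some element of $Z$. It is upward closed and contains $\nabla$ but not $\Delta$.

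Suppose $s\,\alpha\,z$ and $s'\,\beta\,z'$, with $s,s'\in P$ and $z,z'\in Z$. Then $ss'\,\beta\,sz'$ and $ss'\,\alpha\,z\,\alpha\,sz'$. So $\mathcal F$ is closed under binary meets.

Suppose $\bigvee_i\alpha_i\in\mathcal F$. A chain from $P$ to $Z$ has a step $x\,\alpha_i\,y$ with $x\in P$ and $y\notin P$. By maximality, some product $s_0ys_1y\cdots ys_k$ with $s_j\in P$ lies in $Z$. Replacing $y$ by $x$ gives an $\alpha_i$-related element of $P$, so $\alpha_i\in\mathcal F$.

It follows that there is a largest congruence outside $\mathcal F$, and that it is meet-prime.
\end{proof}

\section{Equational theories from contractions}\label{sec:constr}

In this section we construct a theory with a prescribed lattice of extensions. The lattice need not be finite.

\begin{definition}
Let $L$ be a nontrivial algebraic lattice and $S$ its join-semilattice of compact elements. A \emph{contraction} of $L$ consists of $(\vee,0)$-endomorphisms $v_0,\dots,v_n$ of $S$ and join-prime elements $\pi_1,\dots,\pi_n$ of $S$ such that $v_0=\mathrm{id}$, $v_n=0$, $v_jv_k=v_{\max(j,k)}$, and
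\[v_k\gamma\le v_{k-1}\gamma\le v_k\gamma\vee\pi_k\qquad(\gamma\in S,\ 1\le k\le n).\]
\end{definition}

\begin{theorem}\label{thm:constr}
Every algebraic lattice with a contraction is a lattice of equational theories.
\end{theorem}

The case $n=1$, $\pi_1=1$ is the theorem of Pigozzi and Tardos. The proof has three steps.
\begin{itemize}
\item We define a type and a distance $d(s,t)\in S$ between its terms.
\item Unary operations turn each identity into an identity between constants that records its distance.
\item Binary operations allow each identity to be derived back from that record.
\end{itemize}
Semilattice-valued distances, and the attachment of short chains to force congruence relations, go back to J\'onsson \cite{Jon}, Gr\"atzer and Schmidt \cite{GS} and Pudl\'ak \cite{Pud}. The additional difficulty here is to control identities with variables.

\subsection{Profiles}
Repeat the list $\pi_1,\dots,\pi_n$ once more, with $v_k=0$ at the new indices. We may thus assume:
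\begin{equation}\label{eq:pad}
\text{if }v_k\ne0,\text{ then each }\pi_l\text{ equals }\pi_{l'}\text{ for some }l'>k.
\end{equation}
For $\gamma\in S$ put $\bar\gamma=(v_0\gamma,\dots,v_n\gamma)$. For $1\le l\le n$, let $\eta_l$ be the vector with $\pi_l$ in positions $0,\dots,l-1$ and $0$ in positions $l,\dots,n$. Let $\Lambda$ be the join-subsemilattice of $S^{n+1}$ generated by all these vectors. Define shifts $w_k$ by $(w_k\lambda)_j=\lambda_{\max(j,k)}$.

\begin{lemma}\label{lem:prof}
\begin{itemize}
\item[(a)] Each $w_k$ is a join-endomorphism of $\Lambda$. Moreover, $w_k\eta_l$ is $0$ for $l\le k$ and $\eta_l$ for $l>k$.
\item[(b)] $w_k\lambda\le w_{k-1}\lambda\le w_k\lambda\vee\eta_k$. Hence $\top=\eta_1\vee\dots\vee\eta_n$ is the top of $\Lambda$.
\item[(c)] If $\lambda_0\le\mu_0$, then $\lambda\le\mu\vee\bigvee\{\eta_l:\pi_l\le\mu_0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
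Parts (a) and (b) are checked on generators, using $w_k\bar\gamma=\overline{v_k\gamma}$. For (c), write $\mu=\bar\gamma\vee\bigvee_{l\in I}\eta_l$ and $\beta=\bigvee\{\eta_l:\pi_l\le\mu_0\}$. By \eqref{eq:pad}, $\overline{\pi_l}\le\beta$ for $l\in I$. Since $\mu_0=\gamma\vee\bigvee_{l\in I}\pi_l$, we get $\overline{\mu_0}\le\mu\vee\beta$. Every generator whose $0$-th coordinate is at most $\mu_0$ lies below $\overline{\mu_0}\vee\beta$.
\end{proof}

\subsection{A distance between terms}
By a \emph{distance} we mean a symmetric $\Lambda$-valued map $D$ with $D(x,x)=0$ and $D(x,z)\le D(x,y)\vee D(y,z)$. Distinct points may have distance $0$. We write $d(x,y)$ for the $0$-th coordinate of $D(x,y)$.

We define sets of terms $\emptyset=T_0\subseteq T_1\subseteq\cdots$, each with a distance $D$. Given $T_i$, the set $T_{i+1}$ consists of:
\begin{itemize}
\item countably many variables and constants $g_1,g_2,\dots$, together called \emph{atoms};
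\item constants $c_\lambda$ for $\lambda\in\Lambda$, where we write $o=c_0$;
\item the terms $f_l(z,u)$ for $1\le l\le n$ and $z,u\in T_i$;
\item the terms $h^\xi_j(z)$ for $j=1,2,3$ and $z\in T_i$, where $\xi=(a,b,\mu)$ consists of ground terms $a,b\in T_i$ and an element $\mu\le D(a,b)$ of $\Lambda$.
\end{itemize}
We omit the superscript when a single $\xi$ is involved. A \emph{head} is a term that does not begin with any $f_l$. Each term is uniquely of the form $C[p]$, where $p$ is a head and
\[C[x]=f_{l_1}(z_1,\dots f_{l_r}(z_r,x)\dots),\qquad r\ge0.\]

We first define a distance $H$ on the heads in $T_{i+1}$. An atom has distance $\top$ from every other head. On the remaining heads, form a graph with the following edges:
\begin{itemize}
\item $(o,c_\lambda)$, of length $\lambda$;
\item $(h_jz,h_jz')$, of length $D(z,z')$;
\item for each $\xi=(a,b,\mu)$, the four \emph{gluing edges} of length $0$:
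\[(o,h_1a),\quad(h_1b,h_2b),\quad(h_2a,h_3a),\quad(h_3b,c_\mu).\]
\end{itemize}

\begin{lemma}\label{lem:glue}
For any vertices $p,q$ there is a least $H(p,q)\in\Lambda$ such that some path from $p$ to $q$ has all its edges of length at most $H(p,q)$. We have $H(c_\lambda,c_{\lambda'})=\lambda\vee\lambda'$ for $\lambda\ne\lambda'$, and, for a fixed $\xi$,
\begin{align*}
H(h_jz,h_jz')&=D(z,z'),\\
H(h_1z,h_2z')&=D(z,b)\vee D(z',b),\\
H(h_2z,h_3z')&=D(z,a)\vee D(z',a).
\end{align*}
Up to symmetry, all remaining values are $H(p,q)=\delta(p)\vee H(p^\circ,q^\circ)\vee\delta(q)$, where
\[
\begin{array}{c|cccc}
p&c_\lambda&h_1z&h_2z&h_3z\\ \hline
p^\circ&c_\lambda&o&o&c_\mu\\
\delta(p)&0&D(z,a)&D(z,a)\vee D(a,b)&D(z,b)
\end{array}
\]
\end{lemma}

\begin{proof}
Fix $\nu\in\Lambda$ and keep only the edges of length at most $\nu$. Without the gluing edges, the constants $c_\lambda$ with $\lambda\le\nu$ form one component, and the other $c_\lambda$ are isolated. In each copy $h_jT_i$, the components are the classes of the relation $D\le\nu$.

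If $D(a,b)\le\nu$, then $\mu\le\nu$. The gluing edges attach the class of $a$ in each of the three copies to the component of $o$, and do nothing else.

Otherwise $a$ and $b$ lie in different classes. The class of $h_1a$ is attached to $o$ and that of $h_3b$ to $c_\mu$. The classes of $h_1b,h_2b$ form one component, and those of $h_2a,h_3a$ another.

In neither case are two components of constants, or two classes of one copy, merged. So $p$ and $q$ are connected exactly when the stated value is at most $\nu$.
\end{proof}

Next we treat the contexts $C$. For $z,z'\in T_i$, write $z\approx_lz'$ if $\pi_l\not\le d(z,z')$. This is an equivalence relation because $\pi_l$ is join-prime. Let $\Omega_l$ be the free monoid on the $\approx_l$-classes that contain no $c_\lambda$, with a zero adjoined. Put
\[\chi_l(z)=\begin{cases}1&\text{if }z\approx_lo,\\0&\text{if }z\not\approx_lo\text{ and }z\approx_lc_\lambda\text{ for some }\lambda,\\ [z]&\text{otherwise.}\end{cases}\]
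Let $\beta_l(z)=(0,\dots,0,\chi_l(z),1,\dots,1)\in\Omega_1\times\dots\times\Omega_n$, with $\chi_l(z)$ in position $l$. The \emph{scalar} of $C[p]$ is $\beta_{l_1}(z_1)\cdots\beta_{l_r}(z_r)$. It has the form
\[e=(0,\dots,0,e_{k+1},1,\dots,1),\qquad e_{k+1}\ne0,\]
and $k$ is its \emph{level}. The zero scalar has level $n$. For terms $s,t\in T_{i+1}$ with heads $p,q$ and scalars $e,e'$, where $e$ has level $k$, define
\begin{equation}\label{eq:D}
D(s,t)=\rho(e,e')\vee w_kH(p,q),\qquad\rho(e,e')=\bigvee\{\eta_l:e_l\ne e'_l\}.
\end{equation}

If $e'$ has level $k'$, then $e_l\neq e'_l$ whenever $\min(k,k')<l\le\max(k,k')$. By Lemma~\ref{lem:prof}(b),
\[\rho(e,e')\vee w_k\lambda=\rho(e,e')\vee w_{k'}\lambda\quad\text{for all }\lambda.\]
As $\rho$ and $H$ are distances, this gives symmetry and the triangle inequality for $D$. The formulas do not depend on $i$, so the new distance extends the old one. We obtain a distance on $T=\bigcup_iT_i$, which is the set of all terms of the resulting type.

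Put $\epsilon_0x=x$ and $\epsilon_lx=f_l(c_\top,x)$ for $l\geq 1$. Applying $\epsilon_k$ sets the first $k$ coordinates of the scalar to $0$.

\begin{lemma}\label{lem:D}
\begin{itemize}
\item[(a)] $D(h_jz,h_jz')=D(z,z')$ and $D(\epsilon_ks,\epsilon_kt)=w_kD(s,t)$.
\item[(b)] $d(f_l(z,s),f_l(z',t))\le d(z,z')\vee d(s,t)$.
\item[(c)] Every pair $(s,t)$ has a ground substitution instance $(a,b)$ with $D(a,b)=D(s,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:D} and Lemmas~\ref{lem:prof}(a) and~\ref{lem:glue}.

(b) Multiplying both scalars by $\beta_l(z)$ creates no new difference and does not lower the level. Replacing $z$ by $z'$ changes at most the $l$-th coordinate, and only if $\pi_l\le d(z,z')$.

(c) Only finitely many $g_j$ occur in $s,t$, even counting occurrences inside superscripts, recursively. Let $G$ be the set of the other $g_j$, and substitute distinct members of $G$ for the variables. On terms in which no member of $G$ occurs, this merely renames atoms, and it fixes the $c_\lambda$ and all terms in superscripts. By induction on $i$, on such terms it preserves $H$, the relations $\approx_l$, and hence $D$.
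\end{proof}

\subsection{The theories}
For $\theta\in L$, let $E_\theta$ be the set of pairs $(s,t)$ such that $d(s',t')\le\theta$ for every substitution instance $(s',t')$. By Lemma~\ref{lem:D}(a,b), it is an equational theory. The following identities belong to $E_0$:
\begin{itemize}
\item[(E1)] $o=h_1a$, \ $h_1b=h_2b$, \ $h_2a=h_3a$, \ $h_3b=c_\mu$;
\item[(E2)] $f_l(o,x)=\epsilon_{l-1}x$, and $f_l(c_\lambda,x)=\epsilon_lx$ if $\pi_l\le\lambda_0$;
\item[(E3)] $f_l(y,f_{l'}(z,x))=f_{l'}(z,f_l(y,x))=f_{l'}(z,x)$ if $l<l'$;
\item[(E4)] $f_l(z,\epsilon_lx)=\epsilon_lf_l(z,x)=\epsilon_lx$;
\item[(E5)] $\epsilon_kh_jx=\epsilon_kh_j\epsilon_kx$ and $\epsilon_nx=\epsilon_ny$.
\end{itemize}
Indeed, (E1) lists the gluing edges. In every instance of (E2)--(E4), the two sides have the same head and scalar. Finally, (E5) follows from Lemma~\ref{lem:D}(a), since $w_kD(u,\epsilon_ku)=0$ and $w_n=0$.

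Let $\equiv$ be any equational theory containing $E_0$.

\begin{lemma}\label{lem:ideal}
There is a unique $\theta\in L$ such that, for all $\lambda\in\Lambda$, $o\equiv c_\lambda$ if and only if $\lambda_0\le\theta$. Moreover, $s\equiv t$ implies $d(s,t)\le\theta$. If $\pi_l\le\theta$, then $f_l(z,x)\equiv\epsilon_lx\equiv\epsilon_{l-1}x$.
\end{lemma}

\begin{proof}
Let $J=\{\lambda:o\equiv c_\lambda\}$. Suppose $s\equiv t$ and $\mu\le D(s,t)$. Take $(a,b)$ as in Lemma~\ref{lem:D}(c). Then $a\equiv b$, and (E1) for $\xi=(a,b,\mu)$ gives $\mu\in J$. Applying this to pairs of constants $c_\lambda$ shows that $J$ is an ideal.

If $\mu\in J$ and $\pi_l\le\mu_0$, then $\epsilon_{l-1}x\equiv\epsilon_lx$ by (E2). These terms have distance $\eta_l$, so $\eta_l\in J$. By Lemma~\ref{lem:prof}(c) and compactness, $J=\{\lambda:\lambda_0\le\theta\}$ for $\theta=\bigvee\{\mu_0:\mu\in J\}$. Uniqueness holds because every compact element is of the form $\lambda_0$.

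If $\pi_l\le\theta$, then $\eta_l\in J$, so $\epsilon_{l-1}x\equiv\epsilon_lx$. By (E3) and (E4),
\[f_l(z,x)\equiv f_l(z,\epsilon_{l-1}x)\equiv f_l(z,\epsilon_lx)\equiv\epsilon_lx.\qedhere\]
\end{proof}

We call $\theta$ the \emph{value} of the theory. The value of $E_\gamma$ is $\gamma$, because $o$ and $c_\lambda$ are ground.

\begin{lemma}\label{lem:derive}
If $\equiv$ has value $\theta$ and $D(s,t)_k\le\theta$, then $\epsilon_ks\equiv\epsilon_kt$.
\end{lemma}

\begin{proof}
We argue by induction on $i$, for all $k$ and all theories at once. Assume the statement for $T_i$ and let $s,t\in T_{i+1}$.

\emph{Constants.} Suppose $(s,t)=(o,c_\lambda)$. Put $\nu=w_k\lambda$, so that $\nu_0\le\theta$ and $o\equiv c_\nu$. For $a=o$ and $b=\epsilon_kc_\nu$ we have
\[D(a,b)=\eta_1\vee\dots\vee\eta_k\vee\nu\ge\lambda.\]
So the operations with superscript $(a,b,\lambda)$ exist. Since $\epsilon_ka\equiv\epsilon_kb$, (E5) gives $\epsilon_kh_ja\equiv\epsilon_kh_jb$ for $j=1,2,3$. Now (E1) gives $\epsilon_ko\equiv\epsilon_kc_\lambda$.

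\emph{Heads.} Suppose $s,t$ are distinct heads. If one is an atom, then $D(s,t)=\top$, so $\pi_l\le\theta$ for all $l>k$. Hence $\epsilon_ks\equiv\epsilon_ns\equiv\epsilon_nt\equiv\epsilon_kt$.

Otherwise Lemma~\ref{lem:glue} gives a path from $s$ to $t$ in which every edge length has $k$-th coordinate at most $\theta$. The two ends of each edge become equivalent after applying $\epsilon_k$. For $(o,c_\lambda)$ this is the previous case. For $(h_jz,h_jz')$ it follows from the induction hypothesis and (E5). For a gluing edge it is (E1).

\emph{Contexts.} Suppose $z\approx_lz'$ in $T_i$, and let $\gamma=d(z,z')$. The induction hypothesis, applied to $E_\gamma$ with $k=0$, gives $(z,z')\in E_\gamma$. Thus every substitution instance of $(z,z')$ is $\approx_l$-related, and $f_l(z,x)=f_l(z',x)$ belongs to $E_0$.

Write $\epsilon_ks=C[p]$ and $\epsilon_kt=C'[q]$, with scalars $e,e'$, and let $m$ be the level of $e$. Let $x$ be a fresh variable. By the preceding paragraph and (E2)--(E4), $C[x]$ is equal modulo $E_0$ to
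\[N_e[x]=f_{m+1}(z_1,\dots f_{m+1}(z_r,\epsilon_mx)\dots),\qquad\text{where }e_{m+1}=[z_1]\cdots[z_r].\]
Here the representatives $z_j\in T_i$ are arbitrary, and $N_e[x]=\epsilon_nx$ if $m=n$. The same holds for $C'$.

By Lemma~\ref{lem:D}(a), $d(\epsilon_ks,\epsilon_kt)\le\theta$. By \eqref{eq:D}, this means that $H(p,q)_m\le\theta$, and that $e_l=e'_l$ whenever $\pi_l\not\le\theta$. The case of heads gives $\epsilon_mp\equiv\epsilon_mq$, and so $C[p]\equiv C[q]$.

Let $l$ be the first index with $e_l\ne0$ and $\pi_l\not\le\theta$. By the last assertion of Lemma~\ref{lem:ideal},
\[N_e[x]\equiv N_{(0,\dots,0,e_l,1,\dots,1)}[x].\]
If there is no such index, then $N_e[x]\equiv\epsilon_nx$. The index $l$ and the entry $e_l$ are the same for $e'$. Therefore $C[q]\equiv C'[q]$, and $\epsilon_ks\equiv\epsilon_kt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
By Lemma~\ref{lem:ideal} and Lemma~\ref{lem:derive} with $k=0$, a theory above $E_0$ with value $\theta$ is exactly $\{(s,t):d(s,t)\le\theta\}$. Every $\theta\in L$ is the value of $E_\theta$. Hence the value map is an order isomorphism from the lattice of extensions of $E_0$ onto $L$.
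\end{proof}

\section{Finite lattices of equational theories}\label{sec:finite}

In this section we show that the first obstruction is the only one when the coatoms are meet-prime, and that this hypothesis cannot be omitted.

\begin{theorem}\label{thm:finite}
Let $L$ be a finite lattice whose coatoms are meet-prime. The following are equivalent:
\begin{enumerate}
\item $L$ is a lattice of equational theories.
\item $L$ is isomorphic to the congruence lattice of a clone algebra, not necessarily finite dimensional.
\item $L$ embeds, preserving $0$ and $1$, into the congruence lattice of an algebra having a binary polynomial with a left unit and a left zero.
\item $L$ is anchored.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is in \cite{BS}. For (2)$\Rightarrow$(3), use $q_1$, $\e_1$ and $\e_2$. The implication (3)$\Rightarrow$(4) is Proposition~\ref{prop:anch}. For (4)$\Rightarrow$(1), we may assume that $L$ is nontrivial, and by Theorem~\ref{thm:constr} it suffices to find a contraction.

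Take a maximal chain $\Delta=\Phi_0\prec\dots\prec\Phi_n=\nabla$ in $\Con L$. Let $v_k\gamma$ be the least element of the $\Phi_k$-class of $\gamma$. These maps preserve joins and $0$, decrease with $k$, and satisfy $v_0=\mathrm{id}$, $v_n=0$ and $v_jv_k=v_{\max(j,k)}$.

By distributivity, exactly one join-irreducible congruence lies below $\Phi_k$ but not below $\Phi_{k-1}$. Since $L$ is anchored, all meet-irreducible $m$ with $(m,m^*)\in\Phi_k\setminus\Phi_{k-1}$ lie below one coatom $\zeta_k$. As $\zeta_k$ is meet-prime, there is a least element $\pi_k\not\le\zeta_k$, and it is join-prime.

Suppose that $\alpha=v_{k-1}\gamma\not\le v_k\gamma\vee\pi_k$. Choose $m\ge v_k\gamma\vee\pi_k$ maximal with $\alpha\not\le m$. Then $m$ is meet-irreducible and $m^*=m\vee\alpha$. Since $\alpha\,\Phi_k\,v_k\gamma$ and $v_k\gamma\le m$, we have $(m,m^*)\in\Phi_k$. If this pair were in $\Phi_{k-1}$, then $\alpha=v_{k-1}\alpha\le v_{k-1}m^*\le m$, which is false. Hence $\pi_k\le m\le\zeta_k$, a contradiction.
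\end{proof}

\begin{corollary}\label{cor:mod}
A finite lattice that is modular or join-semidistributive is a lattice of equational theories if and only if it is anchored. Every finite bounded lattice, and in particular every finite sublattice of a free lattice, is a lattice of equational theories.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:anch}. In a join-semidistributive lattice, $\zeta\vee x=\zeta\vee y=1$ implies $\zeta\vee(x\wedge y)=1$, so coatoms are meet-prime. Bounded lattices are anchored because $m\mapsto\Theta_m$ is injective.

Let $L$ be modular and anchored, and suppose that a coatom $\zeta$ is not meet-prime. The meet-irreducibles not below $\zeta$ then have meet at most $\zeta$. Choose a minimal upward closed set $U$ of them with $\bigwedge U\le\zeta$. Let $m$ be minimal in $U$, and put $x=\bigwedge(U\setminus\{m\})$. Then $x\le m^*$, $x\not\le\zeta$ and $x\wedge m\le\zeta$. Hence $\Theta_m$ relates $(x\wedge m)\vee\zeta=\zeta$ to $(x\wedge m^*)\vee\zeta=1$, so $\Theta_\zeta\subseteq\Theta_m$. Both are atoms of the Boolean lattice $\Con L$, so they are equal. But $m\vee\zeta=1$, a contradiction. Thus Theorem~\ref{thm:finite} applies.
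\end{proof}

\begin{example}\label{exa}
We describe an anchored lattice that is not a lattice of equational theories. Let $M$ be the five-element modular lattice with atoms $p,q,r$. Let $W=(M\setminus\{0\})\cup\{\infty\}$, with $\infty$ above $1$. The lattice $K$ consists of $M^2$, two mutually incomparable copies $\{w':w\in W\}$ and $\{w'':w\in W\}$ of $W$, and a top $\top$. We put $(x,y)\le w'$ if $x\le w$, and $(x,y)\le w''$ if $y\le w$. Then $K$ has $36$ elements, and its meet-irreducibles are the ten elements $w',w''$.

The meet $p'\wedge q'=(0,1)$ lies below $r'$, $1''$ and $\infty''$, none of which lies above $p'$ or $q'$. By symmetry, $K$ has no meet-prime element. By Proposition~\ref{prop:prime}, it is not a lattice of equational theories.

To see that $K$ is anchored, we show that $\Theta_{u'}\ne\Theta_{w''}$ for all $u,w\in W$.
\begin{itemize}
\item The map $(x,y)\mapsto x$, $w'\mapsto w\wedge1$, sending everything else to $1$, is a homomorphism onto $M$. Its kernel contains every $\Theta_{w''}$, but none of $\Theta_{p'},\Theta_{q'},\Theta_{r'}$.
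\item The equivalence that identifies only $1'$ and $\infty'$ is a congruence. So $\Theta_{1'}$ differs from every $\Theta_{w''}$.
\item The map $x\mapsto x\wedge\infty''$, followed by the identification of $1''$ with $\infty''$, is a homomorphism. Its kernel contains $\Theta_{\infty''}$ but not $\Theta_{\infty'}$.
\end{itemize}
With their mirror images, these cover all cases. Hence each equivalence class of meet-irreducibles lies below $\infty'$ or below $\infty''$.
\end{example}

\section*{Conclusions}

The results strengthen \cite{BS} in three ways.
\begin{itemize}
\item Theorem~\ref{thm:rep} gives the optimal size of the value domain at every infinite cardinality.
\item Theorem~\ref{thm:cart} replaces finite dimensional clone algebras by a finitely based variety of finite type.
\item Theorem~\ref{thm:finite} and Corollary~\ref{cor:mod} decide the Birkhoff--Maltsev problem from the lattice alone, for finite lattices that are modular or have meet-prime coatoms. The test takes polynomial time, since it only requires computing the congruences $\Theta_m$.
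\end{itemize}

The problem remains open for finite lattices in general. Example~\ref{exa} shows that a further condition is needed there, and our construction relies on the $\pi_l$ being join-prime. We also do not know whether the congruence lattice of every clone algebra is a lattice of equational theories. Theorem~\ref{thm:finite} confirms this when the lattice is finite and has meet-prime coatoms.

\begin{thebibliography}{99}
\bibitem{BCDS} A. Bucciarelli, P.-L. Curien, A. De Faveri, A. Salibra, \emph{Birkhoff-style theorems through infinitary clone algebras}, arXiv:2411.16386.
\bibitem{BS} A. Bucciarelli, A. Salibra, \emph{An algebraic theory of clones with an application to a question of Birkhoff and Maltsev}, arXiv:2010.14461.
\bibitem{Ern} M. Ern\'e, \emph{Weak distributive laws and their role in lattices of congruences and equational theories}, Algebra Universalis 25 (1988).
\bibitem{FJN} R. Freese, J. Je\v zek, J. B. Nation, \emph{Free Lattices}, Amer. Math. Soc., 1995.
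\bibitem{Gra} G. Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, 2011.
\bibitem{GS} G. Gr\"atzer, E. T. Schmidt, \emph{Characterizations of congruence lattices of abstract algebras}, Acta Sci. Math. (Szeged) 24 (1963).
\bibitem{JPT} J. Je\v zek, P. Pudl\'ak, J. T\r uma, \emph{On equational theories of semilattices with operators}, Bull. Austral. Math. Soc. 42 (1990), 57--70.
\bibitem{Jon} B. J\'onsson, \emph{On the representation of lattices}, Math. Scand. 1 (1953).
\bibitem{JT} B. J\'onsson, A. Tarski, \emph{On two properties of free algebras}, Math. Scand. 9 (1961).
\bibitem{L86} W. A. Lampe, \emph{A property of the lattice of equational theories}, Algebra Universalis 23 (1986).
\bibitem{L91} W. A. Lampe, \emph{Further properties of lattices of equational theories}, Algebra Universalis 28 (1991).
\bibitem{Neu} W. D. Neumann, \emph{Representing varieties of algebras by algebras}, J. Austral. Math. Soc. 11 (1970).
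\bibitem{New} N. Newrly, \emph{Lattices of equational theories are congruence lattices of monoids with one additional unary operation}, Algebra Universalis 30 (1993).
\bibitem{Nur} A. M. Nurakunov, \emph{Equational theories as congruences of enriched monoids}, Algebra Universalis 58 (2008).
\bibitem{PT} D. Pigozzi, G. Tardos, \emph{The representation of certain abstract lattices as lattices of subvarieties}, unpublished manuscript.
\bibitem{Pud} P. Pudl\'ak, \emph{A new proof of the congruence lattice representation theorem}, Algebra Universalis 6 (1976).
\bibitem{Sal} A. Salibra, \emph{Universal clone algebra}, arXiv:2203.14054.
\bibitem{Sta} R. Statman, \emph{On Cartesian monoids}, Computer Science Logic '96, Lecture Notes in Comput. Sci. 1258, Springer, 1997.
\end{thebibliography}

\end{document}
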